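\documentclass[prd,onecolumn,nofootinbib]{revtex4}
\usepackage{amssymb,amsmath}

\begin{document}

\title{BARYONS AND DARK ANTIMATTER FROM THE TORSION OF A COOLING PLASMA}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that spacetime torsion can generate the observed matter-antimatter asymmetry in quantum field theory, starting from a thermal state with no asymmetry and no condensate.
We use the Einstein-Cartan-Sciama-Kibble theory with two flavor-universal couplings: the coupling $\xi$ of the Higgs field to curvature, and a coupling $\alpha$ in the fermion kinetic term that has no effect in general relativity.
Thermal fluctuations of the Higgs field then produce torsion whose interaction with fermions violates {\it C} and {\it CP}.
We derive the rate at which a cooling plasma creates charge through this interaction.
It exceeds the rate obtained from the usual effective chemical potential by the factor $1+h/2$, where $h$ is the number of Higgs fields in the charge-violating operator.
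For Majorana neutrinos, we find the baryon asymmetry in closed form, with a freeze-out temperature near $10^{13}$ GeV fixed by the neutrino masses.
At parameter values previously adopted for Higgs inflation in this theory, the asymmetry produced in the thermal epoch equals the observed one for $\alpha\approx3$.
If baryon number is instead shared with a hidden fermion, the same torsion produces baryons together with antibaryonic dark matter, and the total $B-L$ stays zero.
\end{abstract}

\maketitle

The densities of baryons and of dark matter in the Universe differ only by a factor of about five, which suggests that they have a common origin.
One possibility is that the antibaryons missing from the visible sector are stored in a hidden sector, where they form dark matter \cite{DW,KL,KLZ,DMST}.
Any mechanism that produces the excess of baryons from a symmetric state, with or without a hidden sector, needs a violation of {\it C} and {\it CP} and a departure from equilibrium \cite{Sak}.
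Most models obtain them from the decays of new heavy particles with complex couplings.

Pop{\l}awski proposed that the asymmetry comes from gravity instead \cite{Pop}.
In the Einstein-Cartan-Sciama-Kibble (ECSK) theory \cite{ECSK}, the connection is an independent variable and may have torsion.
Eliminating torsion adds the cubic Hehl-Datta term to the Dirac equation \cite{HD}.
For commuting spinors, this term changes sign under charge conjugation.
Reference \cite{Pop} inferred that fermions and antifermions have energies $|{\bf p}|\pm O(\kappa T^3)$, where $\kappa=m_{\rm Pl}^{-2}$, and estimated that the observed asymmetry requires freeze-out at $T\sim10^{13}$ GeV.
The classical argument has since been developed further \cite{Pop2}.
As noted already in \cite{Pop}, however, the quantized theory is {\it C} symmetric.
We will see that the Hehl-Datta term therefore cannot create an asymmetry from a symmetric state.

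Other work on this problem adds a new field or a background.
Examples are a constant Kalb-Ramond torsion acting on heavy neutrinos \cite{CMS}, a rolling Immirzi field \cite{Mir}, and nonthermal leptogenesis after inflation driven by a torsional pseudoscalar \cite{DDOP}.
A displaced scalar in nonlinear Holst gravity has also been suggested as a source, without a calculation of the yield \cite{Holst}.
Flavor-dependent couplings to torsion have been studied as a source of {\it CP} violation among quarks \cite{CL}.
Nonpropagating torsion is known to produce dark matter, but in particle-antiparticle pairs \cite{portal,MN}.

In this paper, we obtain the asymmetry from nonpropagating torsion with universal couplings, in the quantized theory, and from a symmetric thermal state.
The interaction that we use was derived by Shaposhnikov, Shkerin, Timiryasov, and Zell \cite{SSTZ}.
The mechanism is a form of the spontaneous baryogenesis of Cohen and Kaplan \cite{CK}.
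Similar operators, introduced by hand, have been used with a moving Higgs condensate \cite{DHSS,KPY}; the closest such work is that of Lee, Oda, and Park \cite{LOP}.
A neutrino-mass operator whose phase changes in a phase transition was studied in \cite{PTZ}.
A source proportional to the expansion rate was found for heavy-neutrino leptogenesis in \cite{GHK}, and thermal Higgs fluctuations have been used to move an axionlike field \cite{ALP}.
To our knowledge, the new results here are that the torsion of the plasma itself suffices, the source (\ref{bias}) with its exchange factor, and the yields (\ref{YB}) and (\ref{Ydark}).
We derive them at leading order in an expansion specified below.

We use the signature $(+,-,-,-)$, the units $\hbar=c=k_B=1$, and $m_{\rm Pl}=2.435\times10^{18}$ GeV.
The Lagrangian density is
\begin{equation}
\mathfrak{L}=-\frac{F}{2\kappa}\mathfrak{e}R+\mathfrak{e}\sum_\psi\Bigl[\frac{i}{2}(1-i\alpha)e^\mu_a\bar{\psi}\gamma^a\psi_{;\mu}+\mbox{H.c.}\Bigr]+\mathfrak{L}_0,\qquad F=1+2\kappa\xi\Phi^\dagger\Phi.
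\label{Lagr}
\end{equation}
Here $e^a_\mu$ is the tetrad, $\mathfrak{e}$ is its determinant, and $\Phi$ is the Higgs doublet.
The curvature scalar $R$ and the derivative denoted by a semicolon are built from the independent spin connection.
The part $\mathfrak{L}_0$ does not contain this connection.
It consists of the gauge, Higgs, and Yukawa terms and one type of operator that changes the visible baryon or lepton number.
The real constant $\alpha$, introduced in \cite{FMT}, is the same for all fermions.
It multiplies $\frac{1}{2}\mathfrak{e}e^\mu_aV^a_{\phantom{a};\mu}$, where $V^a=\sum\bar{\psi}\gamma^a\psi$ is the fermion-number current.
Without torsion this term is a total divergence, so $\alpha$ drops out of general relativity for every $\xi$.

Following \cite{SSTZ}, we hold the spin connection fixed and rescale
\begin{equation}
e^a_\mu\to F^{-1/2}e^a_\mu,\qquad \psi\to F^{3/4}\psi.
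\label{rescale}
\end{equation}
Then $F\mathfrak{e}R\to\mathfrak{e}R$ and $\mathfrak{e}e^\mu_a\to F^{-3/2}\mathfrak{e}e^\mu_a$.
The derivatives of $F$ cancel in the part of the kinetic term that is independent of $\alpha$.
The remaining part becomes
\begin{equation}
\frac{\alpha}{2}\mathfrak{e}e^\mu_aF^{-3/2}(F^{3/2}V^a)_{;\mu}=\frac{\alpha}{2}\mathfrak{e}e^\mu_aV^a_{\phantom{a};\mu}+\frac{3\alpha}{4}\mathfrak{e}V^\mu\partial_\mu\ln F.
\end{equation}
The last term does not contain the connection, which can therefore be eliminated as in the theory with $\xi=0$ \cite{HD,FMT}.
The result is general relativity with the additional interaction
\begin{equation}
\mathfrak{L}_{\rm tor}=\frac{3\kappa}{16}\mathfrak{e}(A_aA^a-\alpha^2V_aV^a)+\alpha\mathfrak{e}V^\mu\partial_\mu\theta,\qquad
\theta=\frac{3}{4}\ln F\simeq\frac{3}{2}\kappa\xi\Phi^\dagger\Phi,
\label{Ltor}
\end{equation}
where $A^a=\sum\bar{\psi}\gamma^a\gamma^5\psi$, and with real powers of $F$ multiplying the terms of $\mathfrak{L}_0$.
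In the original variables, the last term in (\ref{Ltor}) is the coupling of $V^\mu$ to a torsion vector proportional to $\partial_\mu\ln F$.

For anticommuting fields, {\it CP} sends $V^\mu\to-V_\mu$ and $A^\mu\to-A_\mu$ at the reflected point and leaves $\Phi^\dagger\Phi$ unchanged.
The four-fermion terms in (\ref{Ltor}), including the Hehl-Datta term $A_aA^a$, are thus {\it CP} even.
If the Hamiltonian and the initial density matrix commute with {\it CP}, then $\langle B\rangle=-\langle B\rangle=0$ at all times.
For $\alpha\xi=0$, torsion alone therefore produces no asymmetry.
The last term in (\ref{Ltor}) is odd under {\it C} and {\it CP} and even under {\it CPT}.
It is the only source of {\it CP} violation that we use.

Consider a radiation-dominated Universe with temperature $T$, scale factor $a\propto1/T$, expansion rate $H$, and $\langle\Phi\rangle=0$.
For the two components of the doublet, the thermal fluctuations at lowest order in the couplings are
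\begin{equation}
\langle\Phi_r^\dagger\Phi_s\rangle=\delta_{rs}\int\frac{d^3p}{(2\pi)^3}\frac{1}{p}\frac{1}{e^{p/T}-1}=\delta_{rs}\frac{T^2}{12}.
\label{tadpole}
\end{equation}
Thus $\langle\theta\rangle=\kappa\xi T^2/4$, which decreases as the Universe cools.
Replacing $\theta$ in (\ref{Ltor}) by its average gives the energies of fermions and antifermions:
\begin{equation}
E=|{\bf p}|\pm\delta,\qquad \delta=-\alpha\frac{d\langle\theta\rangle}{dt}=\frac{1}{2}\alpha\xi\kappa HT^2.
\label{split}
\end{equation}
A splitting of the kind sought in \cite{Pop} therefore exists in the quantum theory.
One would usually treat $-\delta$ as a chemical potential.
Such an energy shift depends on the choice of field variables, however \cite{ADN}, and the replacement of $\theta$ by its average omits terms of the same order.
We calculate the production of charge directly.

The substitution $\psi\to e^{i\alpha\theta}\psi$ removes the last term in (\ref{Ltor}).
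It leaves the gauge, Yukawa, and four-fermion terms unchanged, and it has no color anomaly.
Its electroweak anomaly affects the sphalerons, to which we return below.
Let $\mathfrak{L}_0/\mathfrak{e}$ contain $\lambda O+\mbox{H.c.}$, where $O$ has dimension $4+n$ and annihilates the net number $\nu_j$ of particles of species $j$, so that $[N_j,O]=-\nu_jO$.
Let $f$ be the sum of $\nu_j$ over fermions.
We assume that $O$ has no derivatives and contains $h$ factors of $\Phi$ and no factors of $\Phi^\dagger$.
The substitution multiplies $O$ by $e^{if\alpha\theta}$.

We pass to conformal time $\eta$ and conformally rescaled fields.
In the radiation era $d^2a/d\eta^2=0$, so the massless fields obey their flat-space equations, up to the running of the couplings.
The unperturbed plasma is then a stationary thermal state with temperature $aT$.
The expansion appears only in the coefficients of operators with dimension above four.
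To first order in $\theta$, the {\it CP}-odd and charge-violating part of the Lagrangian is contained in $W+W^\dagger$, where
\begin{equation}
W=\lambda a^{-n}\Bigl(1+\frac{3i}{2}f\alpha\xi\kappa\,a^{-2}\Phi^\dagger\Phi\Bigr)O.
\label{W}
\end{equation}
The other terms of order $\kappa\xi$ or $\kappa$ are {\it CP} even and only change the rates by a small fraction.
We set $a=1$ at the time of interest.
The Heisenberg equation is $dN_j/d\eta=-i\nu_j\int d^3x\,(W-W^\dagger)$.
Linear response to $W+W^\dagger$ gives, as in the Kubo treatment of lepton-number violation \cite{BL,DEMY},
\begin{equation}
\dot{n}_j+3Hn_j=2\nu_j\,\mbox{Re}\int_{\eta'<\eta}d^4x'\,\bigl\langle[W(x),W^\dagger(x')]\bigr\rangle,
\label{Kubo}
\end{equation}
where $n_j$ is the density of particles minus that of antiparticles.

At lowest order in the couplings of the standard model, we evaluate (\ref{Kubo}) with Wick's theorem.
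Consider the correlator of $(\Phi^\dagger\Phi\,O)(x)$ with $O^\dagger(x')$.
It has $h+1$ factors of $\Phi$, all located at $x$.
The factor $\Phi^\dagger(x)$ must be contracted with one of them, so this contraction is local.
By (\ref{tadpole}), its contraction with its own partner gives $2(aT)^2/12$.
Its contraction with any one of the $h$ fields in $O$ gives $(aT)^2/12$ and puts the partner in the place of that field.
There are no other terms, and the vacuum part of the contraction is removed by renormalization.
The same argument applies to the insertion at $x'$.
Inside (\ref{Kubo}), therefore,
\begin{equation}
\Phi^\dagger\Phi\,O\to\frac{2+h}{12}(aT)^2O,\qquad W\to\lambda a^{-n}e^{i\phi}O,\qquad \phi=\frac{2+h}{8}f\alpha\xi\kappa T^2.
\label{phase}
\end{equation}

The correlator varies on the time scale $1/T\ll1/H$.
We can thus put $\phi(\eta)-\phi(\eta')=b\tau$, where $\tau=\eta-\eta'$ and $b=\dot{\phi}$.
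Define $C(\tau)=\int d^3x\,\langle[O(\tau,{\bf x}),O^\dagger(0)]\rangle$, which satisfies $C(-\tau)=C(\tau)^\ast$.
At zero chemical potentials, the symmetry between particles and antiparticles makes $C$ imaginary.
The variation of the real factor $a^{-n}$ therefore does not contribute to (\ref{Kubo}) at first order.
The right-hand side of (\ref{Kubo}) becomes $\nu_j|\lambda|^2\int_{-\infty}^\infty d\tau\,e^{ib\tau}C(\tau)$.
In a state with chemical potentials $\mu_j$, the Kubo-Martin-Schwinger relation gives
\begin{equation}
\int_{-\infty}^\infty d\tau\,e^{ib\tau}C(\tau)=\Bigl(1-e^{-(b-\sum_k\nu_k\mu_k)/T}\Bigr)\int d^4x\,e^{ibx^0}\langle O(x)O^\dagger(0)\rangle.
\end{equation}
Expanding to first order in $b$ and $\mu_j$, we obtain
\begin{equation}
\dot{n}_j+3Hn_j=\nu_j\frac{\gamma}{T}\Bigl(b-\sum_k\nu_k\mu_k\Bigr),\qquad \gamma=|\lambda|^2\int d^4x\,\langle O(x)O^\dagger(0)\rangle,
\label{kinetic}
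\end{equation}
where $\gamma$ is the equilibrium reaction rate per unit volume and
\begin{equation}
b=-\frac{2+h}{4}f\alpha\xi\kappa HT^2=-\Bigl(1+\frac{h}{2}\Bigr)f\delta.
\label{bias}
\end{equation}

Equations (\ref{kinetic}) and (\ref{bias}) hold to first order in $\alpha\xi\kappa T^2$ and $H/T$ and to lowest order in the couplings of the standard model.
They show that a plasma with all $\mu_j=0$ creates charge when it cools.
The source vanishes in a static Universe, as {\it CPT} invariance requires.
The energy shift (\ref{split}) alone would give $b=-f\delta$.
The additional term $h/2$ comes from the exchange between the Higgs quanta that produce torsion and those that take part in the reaction.
Two reactions that transfer the same fermions can therefore have different biases, so the effect cannot in general be represented by a chemical potential for fermion number.

To evaluate $\gamma$, we use Boltzmann statistics.
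For massless particles with the squared center-of-mass energy $\hat{s}$, each two-body phase space gives $1/8\pi$, and
\begin{equation}
I_k=\int\prod_{l=1}^4\frac{d^3p_l}{(2\pi)^32E_l}(2\pi)^4\delta^4(p_1+p_2-p_3-p_4)\,e^{-(E_1+E_2)/T}\hat{s}^k
=\frac{T^{2k+4}}{256\pi^5}\int_0^\infty x^{2k+2}K_1(x)\,dx.
\label{Ik}
\end{equation}
In particular, $I_1=T^6/16\pi^5$ and $I_2=3T^8/2\pi^5$.
We write the expansion rate and the entropy density as $H=\zeta T^2/m_{\rm Pl}$ and $s=4\zeta^2T^3$, where $\zeta=(\pi^2g_\ast/90)^{1/2}=3.42$ for $g_\ast=106.75$.
The densities are $n_j=g_j\mu_jT^2/6$, where $g_j$ counts each Weyl fermion once and each complex scalar twice.
We denote $n_j/s$ by $Y_j$.

We first apply these results to the particles of the standard model with Majorana neutrino masses $m_i$.
In the basis of mass eigenstates, the Weinberg operators \cite{Wein} are $O_i=\frac{1}{2}(\ell_i\cdot\Phi)^2$, where $\ell_i$ are the lepton doublets, $\lambda_i=m_i/v^2$, and $v=174$ GeV.
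They have $f=h=2$.
Thus $b=-4\delta$, which is twice the value suggested by (\ref{split}).
The spinor and isospin contractions in $\gamma$ give $6\,p\cdot p'$, where $p$ and $p'$ are the lepton momenta.
There are six ways to choose the two incoming particles.
The angular average of $p\cdot p'$ is $\hat{s}/2$ in two of them and $\hat{s}/4$ in the other four.
We recover the known rate \cite{BDP}
\begin{equation}
\gamma_i=12\lambda_i^2I_1=\frac{3m_i^2T^6}{4\pi^5v^4}.
\end{equation}

At $T\gtrsim10^{13}$ GeV, the gauge and top Yukawa interactions are fast, while the electroweak sphalerons and the other Yukawa interactions are slow \cite{DEMY}.
We neglect the slow processes and, for now, the strong sphalerons.
For the third-generation quark doublet $Q$ and the right-handed top quark $t$, baryon conservation gives $n_Q=-n_t$.
Hypercharge neutrality gives $n_\Phi+n_t=n_L$, where $n_L=\sum_in_i$.
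The equilibrium condition $\mu_Q+\mu_\Phi=\mu_t$, with $(g_Q,g_\Phi,g_t)=(6,4,3)$, gives $n_t=n_\Phi/2$.
Hence $\mu_\Phi=n_L/T^2$, while $\mu_i=3n_i/T^2$.
Using $dt=-dT/HT$, we bring (\ref{kinetic}) to
\begin{equation}
\frac{dY_i}{dT}=\frac{1}{T_i}\Bigl(Y_i+\frac{1}{3}Y_L-Y_0\Bigr),\qquad Y_0=\frac{bT^2}{6s}=-\frac{\alpha\xi}{12\zeta}\Bigl(\frac{T}{m_{\rm Pl}}\Bigr)^3,
\label{flavor}
\end{equation}
where
\begin{equation}
T_i=\frac{\pi^5\zeta v^4}{9m_i^2m_{\rm Pl}}=1.75\times10^{13}\,\mbox{GeV}\,\Bigl(\frac{0.05\,\mbox{eV}}{m_i}\Bigr)^2.
\label{Ti}
\end{equation}
The freeze-out scale $10^{13}$ GeV, which was fitted to the asymmetry in \cite{Pop}, follows here from the atmospheric neutrino mass.

The system (\ref{flavor}) has constant coefficients and can be solved exactly.
A massless flavor does not evolve and can be omitted.
Let $u_i=T_i^{-1/2}$ and $S_{ij}=\delta_{ij}/T_i+u_iu_j/3$.
The vector $y_i=Y_i/u_i$ satisfies $dy/dT=Sy-Y_0u$, and $Y_L=u^{\sf T}y$.
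If the radiation era begins at $T_R$, then the final lepton asymmetry is
\begin{equation}
Y_L=u^{\sf T}e^{-ST_R}y(T_R)+\int_0^{T_R}dT\,Y_0(T)\,u^{\sf T}e^{-ST}u.
\label{solution}
\end{equation}
The matrix $S$ is symmetric and positive.
Its eigenvectors that are not orthogonal to $u$ have the components $u_i/(\sigma-1/T_i)$, where $\sigma$ is the eigenvalue.
Substituting them into the eigenvalue equation and normalizing gives $u^{\sf T}e^{-ST}u=\sum_kw_ke^{-\sigma_kT}$, with
\begin{equation}
\sum_i\frac{1}{\sigma_kT_i-1}=3,\qquad w_k=9\Bigl[\sum_i\frac{T_i}{(\sigma_kT_i-1)^2}\Bigr]^{-1}.
\end{equation}
Sphalerons later convert $Y_{B-L}=-Y_L$ into $Y_B=\frac{28}{79}Y_{B-L}$ \cite{HT}.
For a symmetric initial state, $y(T_R)=0$, we obtain
\begin{equation}
Y_B=\frac{28}{79}\,\frac{\alpha\xi}{12\zeta m_{\rm Pl}^3}\sum_k\frac{w_k}{\sigma_k^4}P(\sigma_kT_R),\qquad P(x)=6-e^{-x}(x^3+3x^2+6x+6).
\label{YB}
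\end{equation}
Every term in the sum is positive because $P(x)=\int_0^xz^3e^{-z}dz$.
The asymmetry therefore has the sign of $\alpha\xi$ for every neutrino spectrum, and it does not depend on the leptonic mixing angles or phases.

The same torsion can also separate baryon number between two sectors.
Suppose now that neutrinos are Dirac particles and that a hidden Dirac fermion $\chi$ has baryon number 1 and the same coupling $\alpha$.
Let it interact with quarks through a neutron portal \cite{KLZ,DMST}:
\begin{equation}
O=\epsilon_{ABC}(\bar{\chi}u_R^A)\bigl(\overline{(d_R^B)^c}\,s_R^C\bigr),\qquad \lambda=\Lambda^{-2},
\end{equation}
where $A$, $B$, and $C$ are color indices.
This operator conserves the total baryon number, but it changes the number of fermions by $f=3-1=2$.
Since $h=0$, its bias is $b=-2\delta$.
As is usual for asymmetric dark matter, we assume a further hidden interaction, such as a Yukawa coupling to a light unstable scalar.
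We require that it keep both helicities of $\chi$ in equilibrium at the plasma temperature, so that $g_\chi=2$, and that it later annihilate the $\chi\bar{\chi}$ pairs.

The contractions in $\gamma$ now give $6(2p_\chi\cdot p_u)(2p_d\cdot p_s)$.
The angular average of the product of the two brackets is $\hat{s}^2$ in two channels and $\hat{s}^2/3$ in the other four.
Thus $\gamma=20I_2/\Lambda^4=30T^8/\pi^5\Lambda^4$.
Let $Y$ be the baryon number transferred to the visible sector per unit entropy, so that $Y_u=Y_d=Y_s=-Y_\chi=Y$.
Each quark has $g_j=3$, which gives $\sum_k\nu_k\mu_k=9sY/T^2$.
Equation (\ref{kinetic}) becomes
\begin{equation}
\frac{dY}{dx}=Y+\frac{\alpha\xi}{36\zeta}\Bigl(\frac{T_f}{m_{\rm Pl}}\Bigr)^3x,\qquad x=\Bigl(\frac{T}{T_f}\Bigr)^3,\qquad T_f^3=\frac{\pi^5\zeta\Lambda^4}{90m_{\rm Pl}}.
\end{equation}
Integrating from $x_R=(T_R/T_f)^3$ to zero gives
\begin{equation}
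Y_{B-L}^{\rm visible}=-Y_\chi=e^{-x_R}Y(T_R)-\frac{\pi^5\alpha\xi}{3240}\Bigl(\frac{\Lambda}{m_{\rm Pl}}\Bigr)^4\bigl[1-(1+x_R)e^{-x_R}\bigr].
\label{Ydark}
\end{equation}
For $\alpha\xi<0$ and $Y(T_R)=0$, the visible sector ends with baryons and the hidden sector with antibaryons $\bar{\chi}$.
The total baryon number is zero until the sphalerons act, and the total $B-L$ is zero at all times.
This is the outcome envisaged in \cite{Pop}, obtained here without an asymmetry between classical spinors.

We now compare these results with the observed value $Y_B=8.7\times10^{-11}$ \cite{Planck}.
For $\alpha=0$, the Lagrangian (\ref{Lagr}) is that of Higgs inflation in the Palatini formulation \cite{BD}.
Reference \cite{portal} adopted $\xi=10^7$ and $T_R=4\times10^{13}$ GeV for this model, independently of baryogenesis.
We use the same values, although our derivation does not require the Higgs field to be the inflaton.
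For the normal ordering $(m_1,m_2,m_3)=(0,8.6,50)$ meV, we find $\sigma_kT_3=(1.336,0.0369)$ and $w_kT_3=(1.013,0.0163)$.
The sum in (\ref{YB}) is $(0.695+0.103)T_3^3$.
For the inverted ordering, with two masses of 50 meV, there is one term with $\sigma T_1=5/3$ and $wT_1=2$, and the sum is $0.82\,T_1^3$.
Both orderings give
\begin{equation}
Y_B\simeq2.6\times10^{-18}\,\alpha\xi,
\label{number}
\end{equation}
so the observed asymmetry corresponds to
\begin{equation}
\alpha\xi\simeq3\times10^7,\qquad \alpha\simeq3.
\end{equation}
The expansion parameters at $T_R$ are small: $\alpha\xi\kappa T_R^2\simeq9\times10^{-3}$, $H/T\simeq6\times10^{-5}$, and $|b|/T\simeq10^{-6}$.
The mean value of $\hat{s}$ in a reaction is $24T^2$, which at $T_R$ is a tenth of $(v^2/m_3)^2$.
The result is sensitive to $T_R$: halving it raises the required $\alpha\xi$ to $2\times10^8$.

For the hidden sector, we take $\alpha=-3$ with the same $\xi$, $T_R$, and $g_\ast$.
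Equation (\ref{Ydark}) gives the observed $Y_B$ for $\Lambda\simeq2.4\times10^{14}$ GeV, which corresponds to $T_f\simeq2.5\times10^{13}$ GeV and $x_R\simeq4$.
The mean value of $\hat{s}$ at freeze-out is $48T_f^2\simeq0.5\Lambda^2$, so the fields that generate the portal must be somewhat heavier than $\Lambda$.
The observed ratio $\Omega_{\rm DM}/\Omega_b=5.4$ \cite{Planck} gives the usual mass of asymmetric dark matter with unit charge:
\begin{equation}
m_\chi=\frac{28}{79}\frac{\Omega_{\rm DM}}{\Omega_b}m_p\simeq1.8\,\mbox{GeV}.
\end{equation}
The decay rate of $\bar{\chi}$ is of order $m_\chi^5/192\pi^3\Lambda^4$, which gives a lifetime of roughly $10^{36}$ s.

These numbers are leading-order values.
The thermal mass of the Higgs field, $m_\Phi\simeq0.35T$, multiplies (\ref{tadpole}) by $1-3m_\Phi/\pi T+\dots$ and lowers the source by about 30\%.
Strong sphalerons in equilibrium would replace $1/3$ in (\ref{flavor}) by $7/23$ and would change the required $\Lambda$ by about 10\%.
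Electroweak sphalerons conserve $B-L$ and reach equilibrium only near $2.5\times10^{12}$ GeV \cite{DEMY}, but they are themselves biased, with $f=12$ and $h=0$.
We estimate that they change the yields by tens of percent at the above $T_R$.
For much larger $T_R$, they must be added to the system (\ref{kinetic}).
We have also neglected quantum statistics in $\gamma$, the running of $m_i$, and the charged-lepton flavor effects treated in \cite{KMSW}.
We expect the normalization of the yields to be correct within a factor of about two; this is an estimate and not a bound.

We have not calculated the asymmetry that may be produced before the plasma thermalizes.
It enters through the first terms of (\ref{solution}) and (\ref{Ydark}).
If the Higgs field is the inflaton, its oscillations provide such a contribution \cite{LOP}, which could be comparable to the thermal one or larger and would change the required $\alpha$.
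The thermal contribution is present however the plasma was formed.

Torsion can thus supply the {\it CP} violation needed for baryogenesis, with the cooling of the plasma supplying the departure from equilibrium.
The two realizations have different signatures.
The first predicts neutrinoless double beta decay and remains viable even if oscillation experiments find no leptonic {\it CP} violation.
The second predicts Dirac neutrinos and antibaryonic dark matter with a mass near 1.8 GeV.

\end{document}
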